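\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\title[A short proof of Artin and Brauer induction]{A short proof of
generalized Artin and Brauer induction for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fausk's Artin and Brauer induction and
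restriction theorems for equivariant cohomology theories of a compact
Lie group, with the same hypotheses and the same constants. The
induction theorems come from counting isolated fixed points in
homogeneous spaces, and the restriction theorems from cellular
approximation. The proof needs no topology on the set of subgroups, no
structure theory of the Burnside ring, and no double coset formula.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, Artin's theorem writes $|G|$ times the trivial
character as a sum of virtual characters induced from cyclic subgroups.
Brauer's theorem removes the factor $|G|$ once we also induce from
subgroups having a cyclic normal subgroup of prime power index. Each has
a companion restriction theorem, which recovers the representation ring
of $G$, rationally or integrally, from those of the subgroups.

H.~Fausk \cite{fau} extended these four statements to compact Lie groups
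and to a large class of equivariant cohomology theories. We give a
simpler proof of all four extensions.

Throughout, $G$ is a compact Lie group, subgroups are closed, and
$W_GK=N_GK/K$ is the Weyl group of a subgroup $K$. For $n\geq1$ let
$\aaa_n$ be a set of representatives for the conjugacy classes of abelian
subgroups that have finite Weyl group and are topologically generated by
at most $n$ elements. Let $\aaa_0$ consist of one maximal torus. These
sets are finite (Lemma \ref{finite}), and we put
\[ |G|_n=\operatorname{lcm}\{\,|W_GA| : A\in\aaa_n\,\}. \]
A self map $f$ of the $G$-sphere spectrum $\sph$ has a degree $\deg_Kf$
on $K$-fixed points. Let $J_n$ be the set of those $f$ with $\deg_Af=0$
for all $A\in\aaa_n$. A $G$-ring spectrum $E$ with unit
$\eta\colon\sph\to E$ has the \emph{$n$-induction property} if
$\eta\circ f=0$ for all $f\in J_n$ \cite[5.1]{fau}; see also Remark
\ref{twodefs}. Equivariant $K$-theory is an example with $n=1$. The only
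axiom for rings and modules that we use is that $\eta$ is a left unit up
to homotopy.

\begin{thm}[Artin induction]\label{artinind}
If $E$ has the $n$-induction property, then $|G|_n\cdot1$ lies in the
image of
\[ \textstyle\bigoplus_A\ind_A^G\colon
\bigoplus_{A\in\aaa_n}E^0_A\longrightarrow E^0_G. \]
\end{thm}

Let $M$ be an $E$-module spectrum, $X$ any $G$-spectrum, and $\alpha$ a
virtual real representation of $G$. We write $\alpha$ for its
restrictions as well. For a set $\ccc$ of subgroups there is a map
\begin{equation}\label{res}
\res\colon M^\alpha_G(X)\longrightarrow \Eq_\ccc=
\Eq\Big[\prod_{H\in\ccc}M^\alpha_H(X)\rightrightarrows
\prod_{K,L\in\ccc,\ g}M^\alpha_{K\cap gLg^{-1}}(X)\Big]
\end{equation}
to the equalizer of the two maps given by restriction and conjugation.
Here $g$ may run through all of $G$, or only through representatives of
the orbit-type components of $K\backslash G/L$. We show in section
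\ref{cohomology} that the two choices give the same equalizer.

\begin{thm}[Artin restriction]\label{artinres}
If $E$ has the $n$-induction property, there is a homomorphism
$\psi\colon\Eq_{\aaa_n}\to M^\alpha_G(X)$, natural in $M$ and $X$, such
that $\psi\circ\res$ and $\res\circ\,\psi$ are both multiplication by
$|G|_n$. The same holds in homology.
\end{thm}

The Brauer theorems replace $|G|_n$ by $1$. They use the set obtained by
adding to $\aaa_n$ the preimages of certain Sylow subgroups of the groups
$W_GA$. They are stated in Theorem \ref{brauer}.

Section \ref{groups} contains three lemmas on subgroups. In sections
\ref{cohomology} and \ref{burnside} we reduce each theorem to showing
that an integer belongs to an ideal of the ring of self maps of $\sph$.
We do this for $|G|_n$ in section \ref{artin} and for $1$ in section
\ref{brauersec}. No result of \cite{fau} is assumed. Apart from Sylow's
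theorem and the Thom isomorphism, the inputs are the standard facts on
tori, smooth actions and $G$-spectra recalled in sections \ref{groups}
and \ref{cohomology}.

The proof departs from that of \cite{fau} in three places.
\begin{enumerate}
\item The finiteness of $\aaa_n$ is read off from the conjugation action
on $G^n$. This replaces the compact space of conjugacy classes of
subgroups and the Montgomery--Zippin theorem.
\item Brauer induction follows from a single congruence, Lemma
\ref{sylow}. This replaces the construction of $p$-local idempotents by
Fausk and Oliver \cite{fol}. Since we work with the ideal generated by
the relevant orbits, we never expand an element in a basis of orbits. So
we need neither tom Dieck's computation of $\pi_0^G\sph$ nor the closure
of our classes under passage to subgroups.
\item The restriction theorems use only that a stable map out of an orbit
factors through the $0$-skeleton. This replaces Feshbach's double coset
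formula \cite{fes}.
\end{enumerate}

Several ingredients are borrowed. The triangular matrix in section
\ref{artin} is Burnside's table of marks, and that step is essentially
\cite[5.2]{fau}. Section \ref{brauersec} is modeled on the proof of
Solomon's induction theorem \cite{sol} by way of Banaschewski's lemma on
rings of integer valued functions, as presented in
\cite[Chapter 8]{isa}. For compact Lie groups its closest relatives are
Segal's Brauer theorem for $R(G)$ \cite[3.11]{seg} and tom Dieck's
treatment of prime ideals of the Burnside ring and of hyperelementary
induction \cite[5.7 and Chapter 6]{td}. The enlargement of a subgroup by
a maximal torus of its centralizer is taken from \cite[2.2]{fol}, and
Lemmas \ref{count} and \ref{smith} are classical. Proposition
\ref{split} adapts the argument of Dress \cite{dre} for finite groups.
A different approach, for finite groups, is developed in \cite{mnn}.

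\section{Subgroups with finite Weyl group}\label{groups}

We use the following facts about a smooth action of a compact Lie group
on a closed manifold \cite[IV.1, VI.2]{bre}. There are finitely many
conjugacy classes of stabilizers. The fixed set is a closed submanifold,
whose tangent spaces are the fixed parts of the ambient tangent spaces.
We also use that a torus is divisible and has a topological generator,
that maximal tori are conjugate, and that $\lie g^T=\lie t$ for a maximal
torus $T$. German letters denote Lie algebras, with the adjoint action.

Conjugate subgroups have the same dimension and the same number of
components. Hence $g^{-1}Kg\leq K$ forces $g\in N_GK$. Thus
$(G/K)^K=W_GK$, and subconjugacy is a partial order on conjugacy classes.

\begin{lem}\label{isolated}
The group $W_GK$ is finite if and only if $\lie g^K\subseteq\lie k$. In
that case $(G/H)^K$ is finite for every subgroup $H$, and every subgroup
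containing $K$ has finite Weyl group.
\end{lem}
\begin{proof}
If $K\leq H$, the tangent space of $(G/H)^K$ at $eH$ is
$(\lie g/\lie h)^K$. By averaging over $K$, this is the image of
$\lie g^K$. Taking $H=K$ proves the first claim. If
$\lie g^K\subseteq\lie k$, the point $eH$ is isolated in $(G/H)^K$. The
same applies to any fixed point $gH$ of any $G/H$, on replacing $H$ by
$gHg^{-1}$. So the compact set $(G/H)^K$ is finite. Finally,
$W_GH\subseteq(G/H)^K$ when $K\leq H$.
\end{proof}

\begin{lem}\label{finite}
The set $\aaa_n$ is finite.
\end{lem}
\begin{proof}
Let $n\geq1$, and let $a_1,\dots,a_n$ topologically generate
$A\in\aaa_n$. The centralizer $C_GA$ is the stabilizer of
$(a_1,\dots,a_n)$ under the conjugation action on $G^n$. So there are
finitely many possibilities for $C_GA$ up to conjugacy. As
$C_GA/A\leq W_GA$ is finite, $A$ is a union of some of the finitely many
components of $C_GA$.
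\end{proof}

\begin{lem}\label{enlarge}
Let $D$ be an abelian subgroup such that $\pi_0D$ is generated by at most
$n$ elements, where $n\geq0$. Let $T$ be a maximal torus of $C_GD$. Then
$DT/D$ is a torus, $\pi_0(DT)$ is a quotient of $\pi_0D$, and $DT$ is
conjugate to a member of $\aaa_n$.
\end{lem}
\begin{proof}
The group $A=DT$ is abelian, $A/D$ is a quotient of $T$, and $D$ meets
every component of $A$. The Lie algebra of $C_GD$ is $\lie g^D$, so
$\lie g^A=(\lie g^D)^T=\lie t$. Hence $W_GA$ is finite by Lemma
\ref{isolated}.

If $n=0$, then $A$ is a torus of finite index in its normalizer, and so
is a maximal torus. If $n\geq1$, lift generators of $\pi_0A$ to
$a_1,\dots,a_n\in A$, and put $m=|\pi_0A|$. The identity component
$A^\circ$ is divisible, so we can move $a_1$ within its component to make
$a_1^m$ a topological generator of $A^\circ$. Then $a_1,\dots,a_n$
topologically generate $A$.
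\end{proof}

\section{Induction and restriction maps}\label{cohomology}

We use $G$-spectra indexed on a complete universe \cite{lms}, write
$\{-,-\}_G$ for maps in their homotopy category, and omit $\Sigma^\infty$
from the notation. The commutative ring $\{\sph,\sph\}_G$ acts on all
these groups by smash product, and composition is bilinear for this
action.

Let $c_H\colon G/H_+\to\sph$ be the collapse map. To define the transfer
$\tau_H\colon\sph\to G/H_+$, embed $G/H$ in a representation $V$. For
small $\epsilon$ the points $x+v$, with $x\in G/H$ and $v$ a normal
vector at $x$ of length less than $\epsilon$, form a tubular
neighborhood. Then $\tau_H$ is represented by
\begin{equation}\label{transfer}
S^V\longrightarrow G/H_+\wedge S^V,\qquad
x+v\longmapsto x\wedge\frac{v}{\epsilon-|v|},
\end{equation}
with all other points sent to the base point \cite[IV.2]{lms}. We have
$E^0_H=\{G/H_+,E\}_G$, and $\ind_H^G$ is precomposition with $\tau_H$.

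Likewise $M^\alpha_H(X)=\{G/H_+,Z\}_G$, where $Z$ is the function
spectrum $F(S^{-\alpha}\wedge X,M)$. For homology take
$Z=S^{-\alpha}\wedge M\wedge X$; everything below applies to both cases.
Restriction and conjugation are induced by $G$-maps between orbits. Put
\[ Y=\textstyle\coprod_{H\in\ccc}G/H, \]
with collapse map $c\colon Y_+\to\sph$. The first product in \eqref{res}
is $\{Y_+,Z\}_G$, and $\res$ is precomposition with $c$. The orbit of
$(eK,gL)\in Y\times Y$ is $G/(K\cap gLg^{-1})$. So the condition indexed
by $(K,L,g)$ on an element $m\colon Y_+\to Z$ says that
\begin{equation}\label{difference}
m\circ\pr_1-m\circ\pr_2\colon(Y\times Y)_+\longrightarrow Z
\end{equation}
is null on this orbit.

Let $P$ be a disjoint union of closed smooth $G$-manifolds. The orbits of
type $G/Q$ form a manifold in $P/G$, whose components are called
\emph{orbit-type components}. The points with stabilizer exactly $Q$ form
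a principal $W_GQ$-bundle over this manifold \cite[II.5, IV.3]{bre}.
Moreover, $P$ is a $G$-CW complex \cite{ill}.

\begin{lem}\label{skeleton}
Suppose a stable map $u\colon P_+\to Z$ is null on at least one orbit in
each orbit-type component. Then $u$ is null on every orbit, and
$u\circ s=0$ for every stable map $s\colon G/K_+\to P_+$.
\end{lem}
\begin{proof}
Join two orbits in the same component by a path, and lift it to the
principal bundle. This gives a $G$-homotopy $G/Q\times[0,1]\to P$ between
embeddings onto the two orbits. So $u$ is null on every orbit, and hence
on the $0$-skeleton $P^0$, which is a disjoint union of orbits.

Suspension spectra have no negative homotopy groups, so
$\{G/K_+,G/Q_+\wedge S^d\}_G=0$ for $d>0$. Therefore $s$ factors through
$P^0_+$. This is the zero-dimensional case of cellular approximation
\cite[I.5]{lms}.
\end{proof}

We have $(G/K\times G/L)/G=K\backslash G/L$. Each orbit-type component
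for the $K$-action on $G/L$ lies in one for the $G$-action on
$G/K\times G/L$, since the stabilizers of $gL$ and $(eK,gL)$ agree. By
Lemma \ref{skeleton}, either choice of the range of $g$ in \eqref{res}
thus gives the same equalizer. It consists of those $m$ for which
\eqref{difference} is null on all orbits.

\begin{pro}\label{split}
Let $\sigma\colon\sph\to Y_+$ be any stable map, and put
$f=c\circ\sigma$. Define $\psi\colon\Eq_\ccc\to\{\sph,Z\}_G$ by
$\psi(m)=m\circ\sigma$. Then $\psi\circ\res$ and $\res\circ\,\psi$ are
both multiplication by $f$.
\end{pro}
\begin{proof}
The first composite sends $z$ to $z\circ c\circ\sigma=f\cdot z$. For the
second, consider $\sigma\wedge1\colon Y_+\to(Y\times Y)_+$. Since
$\pr_1=1\wedge c$ and $\pr_2=c\wedge1$, we have
\[ \pr_1\circ(\sigma\wedge1)=\sigma\circ c,\qquad
   \pr_2\circ(\sigma\wedge1)=f\wedge1. \]
Let $m\in\Eq_\ccc$. As $Y_+$ is a wedge of orbits, Lemma \ref{skeleton}
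shows that the composite of \eqref{difference} with $\sigma\wedge1$ is
zero. That is, $m\circ\sigma\circ c=f\cdot m$.
\end{proof}

\section{Degrees in the Burnside ring}\label{burnside}

We write $A(G)$ for the ring $\{\sph,\sph\}_G$; no other description of
it is needed. Any $f\in A(G)$ is represented by a $G$-map $S^V\to S^V$,
where $V$ is a complex representation with $V^G\neq0$, and $\deg_Kf$ is
the degree of the fixed point map $f^K$. This defines a ring homomorphism
$\deg_K\colon A(G)\to\zz$. Put $[G/H]=c_H\circ\tau_H\in A(G)$. Both
$\deg_K$ and $[G/H]$ depend only on the conjugacy class of the subgroup.

\begin{lem}\label{count}
If $W_GK$ is finite, then $\deg_K[G/H]=|(G/H)^K|$.
\end{lem}
\begin{proof}
By Lemma \ref{isolated} the set $(G/H)^K$ is finite. So at each of its
points $x$ the $K$-fixed normal vectors make up all of $V^K$. By
\eqref{transfer}, these points $x$ are the preimages of $0$ under
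$[G/H]^K$, and near $x$ this map is $x+v\mapsto v/(\epsilon-|v|)$, of
local degree $1$.
\end{proof}

\begin{lem}\label{smith}
Let $f\in A(G)$, and let $K\trianglelefteq L$ be subgroups of $G$. If
$L/K$ is a torus, then $\deg_Kf=\deg_Lf$. If $L/K$ is a finite $p$-group,
then $\deg_Kf\equiv\deg_Lf\pmod p$.
\end{lem}
\begin{proof}
By inserting intermediate subgroups we may assume that $\Gamma=L/K$ is a
circle or has order $p$. Let $k$ be $\mathbb Q$ or $\mathbb F_p$,
respectively. Write $V^K=V^L\oplus U$, where $U$ is a sum of nontrivial
complex characters of $\Gamma$. The Euler class $e(U)\in H^*(B\Gamma;k)$
is a nonzero multiple of a power of the first Chern class of a faithful
character, so it is nonzero.

In reduced Borel $\Gamma$-cohomology with coefficients in $k$, the map
$f^K$ multiplies the Thom class $t_K$ of $S^{V^K}$ by $\deg_Kf$, and
similarly for $L$. The restriction of $t_K$ to $S^{V^L}$ is $e(U)t_L$,
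which is nonzero by the Thom isomorphism. Naturality gives
$(\deg_Kf-\deg_Lf)\,e(U)t_L=0$, so the two degrees agree in $k$.
\end{proof}

\begin{rem}\label{twodefs}
The introduction of \cite{fau} defines the $n$-induction property using
those $f$ with $\deg_Df=0$ for \emph{all} abelian subgroups $D$
topologically generated by at most $n$ elements ($D$ trivial if $n=0$).
These $f$ are exactly the elements of $J_n$, because
$\deg_Df=\deg_{DT}f$ in the notation of Lemma \ref{enlarge}.
\end{rem}

For a set $\ccc$ of subgroups, let $I_n(\ccc)$ be the ideal of $A(G)$
generated by the ideal $J_n$ and the elements $[G/H]$ with $H\in\ccc$.

\begin{pro}\label{reduce}
Let $E$ have the $n$-induction property, and let $r$ be an integer in
$I_n(\ccc)$. Then $r\cdot1\in\sum_{H\in\ccc}\ind_H^GE^0_H$. Moreover,
there is a homomorphism $\psi\colon\Eq_\ccc\to M^\alpha_G(X)$, natural in
$M$ and $X$, with $\psi\circ\res=r$ and $\res\circ\,\psi=r$. The same
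holds in homology.
\end{pro}
\begin{proof}
Choose a finite sum $f=\sum_{H\in\ccc}x_H[G/H]$, with $x_H\in A(G)$, such
that $r-f\in J_n$. Then
\[ r\eta=\eta\circ f=\textstyle\sum_H\ind_H^G(\eta\circ x_H\circ c_H). \]
For $j\in J_n$ the map $j\wedge1_M$ is the composite of
$(\eta\circ j)\wedge1_M=0$ with the action map $E\wedge M\to M$. Hence
$J_n$ annihilates all $M$-homology and $M$-cohomology groups, and $f$
acts on them as $r$. Now apply Proposition \ref{split} to
$\sigma=\sum_H\tau_H\circ x_H$, which does not depend on $M$ or $X$.
\end{proof}

\section{The Artin theorems}\label{artin}

\begin{pro}\label{artinideal}
The integer $|G|_n$ lies in $I_n(\aaa_n)$.
\end{pro}
\begin{proof}
List $\aaa_n$ as $A_1,\dots,A_k$ so that $i\leq j$ whenever $A_i$ is
subconjugate to $A_j$. The group $W_GA_j$ acts freely from the right on
the finite set $(G/A_j)^{A_i}$, so
\[ b_{ij}=|(G/A_j)^{A_i}|\,/\,|W_GA_j| \]
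is an integer. The matrix $(b_{ij})$ is upper triangular with ones on the
diagonal. Hence there are integers $z_j$ with $\sum_jb_{ij}z_j=1$ for all
$i$. By Lemma \ref{count} the element
\[ f=\sum_jz_j\,\frac{|G|_n}{|W_GA_j|}\,[G/A_j] \]
has degree $|G|_n$ at each $A_i$. Thus $|G|_n-f\in J_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{artinind} and \ref{artinres}]
By Proposition \ref{artinideal} we may apply Proposition \ref{reduce}
with $\ccc=\aaa_n$ and $r=|G|_n$.
\end{proof}

\section{The Brauer theorems}\label{brauersec}

We begin with the subgroups from which we induce.

\begin{defn}
For $A\in\aaa_n$ and a prime $p$ not dividing $|\pi_0A|$, let $H(A,p)$ be
the preimage in $N_GA$ of a chosen Sylow $p$-subgroup of $W_GA$. Let
$\hhh_n$ be the finite set consisting of the members of $\aaa_n$ and of
those $H(A,p)$ for which $p$ divides $|G|_n$.
\end{defn}

\begin{lem}\label{sylow}
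For every $B\in\aaa_n$ and every prime $p$ there is a subgroup $H$ of the
form $H(A,p)$ such that $\deg_B[G/H]$ is prime to $p$.
\end{lem}
\begin{proof}
Let $D\leq B$ be the preimage of the prime-to-$p$ part of $\pi_0B$. Then
$B/D$ is a finite $p$-group. The group $\pi_0D$ is a direct factor of
$\pi_0B$, so it is generated by at most $n$ elements. Let $T$ be a
maximal torus of $C_GD$. By Lemma \ref{enlarge}, $DT$ is conjugate to
some $A\in\aaa_n$, and $p$ does not divide $|\pi_0A|$. Put $H=H(A,p)$.
Lemmas \ref{smith} and \ref{count} give
\[ \deg_B[G/H]\equiv\deg_D[G/H]=\deg_{DT}[G/H]=|(G/H)^A|\pmod p. \]
If $gH$ is fixed by $A$, then $g^{-1}Ag\leq H$. Its image in the finite
$p$-group $H/A$ is a quotient of $\pi_0A$, hence trivial. So
$g^{-1}Ag\leq A$, and $g\in N_GA$. Therefore $(G/H)^A=N_GA/H$, whose
cardinality is prime to $p$ by the choice of $H$.
\end{proof}

\begin{thm}[Brauer induction and restriction]\label{brauer}
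Let $E$ have the $n$-induction property, and let $\ccc$ be any set of
subgroups containing a conjugate of each member of $\hhh_n$. Then $1$
lies in the image of
\[ \textstyle\bigoplus_H\ind_H^G\colon
\bigoplus_{H\in\ccc}E^0_H\longrightarrow E^0_G. \]
For every $E$-module spectrum $M$ and every $G$-spectrum $X$, the map
$\res\colon M^\alpha_G(X)\to\Eq_\ccc$ is an isomorphism. The same holds
in homology.
\end{thm}
\begin{proof}
Let $p$ be a prime dividing $|G|_n$. For each $B\in\aaa_n$, Lemma
\ref{sylow} provides $H_B\in\ccc$ with $d_B=\deg_B[G/H_B]$ prime to $p$.
Then
\[ \prod_{B\in\aaa_n}\big(d_B-[G/H_B]\big)\in J_n, \]
since $\deg_B$ vanishes on the factor indexed by $B$. Expanding the
product shows that $I_n(\ccc)$ contains the integer $\prod_Bd_B$, which
is prime to $p$. It also contains $|G|_n$, by Proposition
\ref{artinideal}. So no prime divides all the integers in $I_n(\ccc)$,
and $1\in I_n(\ccc)$. Apply Proposition \ref{reduce} with $r=1$.
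\end{proof}

The Brauer theorems \cite[6.5, 6.6]{fau} are the case where $\ccc$
represents the conjugacy classes of $n$-hyper subgroups for the primes
dividing $|G|_n$. (If $|G|_n=1$, some prime must be allowed there, so
that $\ccc$ is not empty.) In our notation, a subgroup $H$ with finite
Weyl group is \emph{$n$-hyper} for $p$ if it has an abelian normal
subgroup $D$ such that $H/D$ is a finite $p$-group, $p$ does not divide
$|\pi_0D|$, and $DT$ is conjugate to a member of $\aaa_n$, where $T$ is a
maximal torus of $C_GD$. To see that Theorem \ref{brauer} applies, we
check that the members of $\hhh_n$ are of this kind. A group
$B\in\aaa_n$ is $n$-hyper for every $p$, with $D$ as in the proof of
Lemma \ref{sylow}. The group $H(A,p)$ has finite Weyl group by Lemma
\ref{isolated}, and it is $n$-hyper for $p$ with $D=DT=A$.

\begin{exmp}
Let $G=SO(3)$ and $n\geq2$. Then $\aaa_n$ consists of $SO(2)$ and the
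Klein four-group $B$, and $|G|_n=6$. The remaining members of $\hhh_n$
are $H(SO(2),2)=O(2)$ and the tetrahedral group $H(B,3)$. At the pair
$(SO(2),B)$ the element $[G/O(2)]$ has degrees $(1,3)$, and $[G/H(B,3)]$
has degrees $(0,2)$. So every $E$ with the $n$-induction property
satisfies
\[ 1=\ind_{O(2)}^G1-\ind_{H(B,3)}^G1. \]
\end{exmp}

\end{document}
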